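\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\LL{\mathbb L}
\def\Gm{\mathbb G_m}
\def\cB{\mathcal B}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\hI{\widehat{\mathcal I}}
\def\hH{\widehat{\mathcal H}}
\def\per{\operatorname{per}}
\def\ord{\operatorname{ord}}
\def\Res{\operatorname{Res}}
\def\Spec{\operatorname{Spec}}
\def\ve{\varepsilon}
\def\eq{\equiv}
\def\Proof{\noindent{\it Proof}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Supercongruences and the Frobenius at a generic prime]
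{Supercongruences and the Frobenius\\ at a generic prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, modulo any fixed power of $p$ and for almost all primes $p$, the truncated balanced hypergeometric multisums are exactly the Frobenius periods of mixed motives over $\Q$. This follows from a stronger result in which no prime occurs. We construct the crystalline Frobenius of all varieties over $\Q$ at a variable integer $n$. Its entries are $n$-adic limits of hypergeometric sums, it satisfies the motivic relations and Mazur's divisibility term by term, and every such sum is a limit of its periods. Hence Rosen's period conjecture implies that every supercongruence between such sums follows from an exact identity whose terms are individually divisible by the modulus, and that these supercongruences can be decided by an algorithm.
\end{abstract}

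\maketitle

\section{Introduction}

For $k\in\N=\{0,1,2,\ldots\}$ let $d_k(x)=\sum_{j=0}^k\binom kj\binom xj2^j$. Among the supercongruences for dual sequences proved by Z.-W. Sun \cite{Su} is
\begin{equation}\label{1.1}
\sum_{k=0}^{p-1}(2k+1)d_k(x)^2\eq0\pmod{p^2},
\end{equation}
where $p$ is an odd prime and $x\not\eq0,-1\pmod p$ is a $p$-adic integer. V. J. W. Guo \cite{G} then found the identity
\begin{equation}\label{1.2}
\sum_{k=0}^{n-1}(2k+1)d_k(x)^2=\sum_{k=0}^{n-1}\frac{n(n-k)}{k+1}\binom{n+k}{2k}\binom xk\binom{x+k}k4^k,
\end{equation}
valid for every positive integer $n$. For $n=p$ each single term on the right is divisible by $p^2$, and this explains \eqref{1.1}.

Identities such as \eqref{1.2} can be verified mechanically \cite{WZ,Z}, but no general theory says when they exist. Osburn, Straub and Zudilin \cite{OSZ} pointed out the limits of this approach and asked for an algorithm that certifies congruences between holonomic terms. Many congruences indeed look geometric rather than combinatorial. For instance, Conjecture 6.2 of \cite{Su} asserts that
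\begin{equation}\label{1.3}
\sum_{k=0}^{p-1}\frac{\binom{2k}k}{4^k}d_k\Big(-\frac13\Big)^2\eq4a^2-2p\pmod{p^2}\quad\text{if }p=a^2+6b^2,
\end{equation}
and the right-hand side is a trace of Frobenius.

Rosen \cite{R1}, using a formula of Jarossay, identified the quantities that can be expanded in multiple harmonic sums with series in $p$-adic multiple zeta values. These are Frobenius periods of mixed Tate motives over $\Z$. In \cite{R2} he stated a conjecture describing all congruences between Frobenius periods of arbitrary motives. Here we extend his identification to all balanced hypergeometric sums and all motives, and we show that it already holds at the level of identities like \eqref{1.2}.

A statement holds for \emph{almost all $n$} if it holds for all integers $n>1$ coprime to some fixed positive integer. Such a statement holds for almost all primes, that is, for all but finitely many. We identify sequences that agree for almost all $n$, and we write $(\alpha)_L=\alpha(\alpha+1)\cdots(\alpha+L-1)$.

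\begin{definition}
A \emph{range} is a set $R$ of points $(n,\mathbf k)\in\Z^+\times\Z^d$ on which $\mathbf k/n$ is bounded, and which is defined by a finite Boolean combination of linear inequalities and linear congruences with fixed moduli. A \emph{linear function} on $R$ is a polynomial over $\Q$ of degree at most one that is integer-valued on $R$. A \emph{term} on $R$ is an expression
$$t(n,\mathbf k)=\prod_iz_i^{M_i}\prod_j(\alpha_j)_{L_j}^{\delta_j}\qquad(z_i\in\Q^\times,\ \alpha_j\in\Q\cap(0,1],\ \delta_j=\pm1)$$
with linear functions $M_i$ and $L_j\ge0$. We require it to be \emph{balanced}: $\sum_j\delta_jL_j$ is constant on $R$. Its \emph{order} at $(n,\mathbf k)$ is
$$\ord t=\sum_j\delta_j\,\#\{0\le i<L_j:\ n\text{ divides the numerator of }\alpha_j+i\}.$$
Let $\cH$ be the $\Q$-span of all sequences $n\mapsto\sum_{(n,\mathbf k)\in R}t(n,\mathbf k)$. We call its elements \emph{hypergeometric sums}. Let $\cI$ be the span of those sequences for which $\ord t\ge0$ on $R$ for almost all $n$.
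\end{definition}

Both $\cI$ and $\cH=\cI[1/n]$ are rings. If $n=p$ is a large prime, then $\ord t$ is the $p$-adic valuation of $t$. We write $S\eq0\pmod{n^e}$, and say that $S$ is \emph{termwise divisible} by $n^e$, if $S\in n^e\cI$. This means that $S$ is equal to a linear combination of sums all of whose terms have order at least $e$. It implies $S(p)\eq0\pmod{p^e}$ for almost all $p$. For $x\in\Q\setminus\Z$, the identity \eqref{1.2} is an example with $e=2$.

\begin{definition}
Let $H=H^i_{\rm dR}(X,Y)$ run over the de Rham cohomology groups of varieties $X$ over $\Q$ relative to closed subvarieties $Y$. Let $\cP^+$ be the $\Q$-vector space generated by symbols $[H,\omega,\eta]$, bilinear in $\omega\in H$ and $\eta\in H^\vee$, subject to
$$[H',f\omega,\eta']=[H,\omega,\eta'\circ f]$$
whenever $f:H\to H'$ is a pull-back or the connecting map of a triple. The K\"unneth formula makes $\cP^+$ a ring. Let $\LL$ be the symbol of $H^1_{\rm dR}(\Gm)$ with $\eta(\omega)=1$, and put $\cP=\cP^+[\LL^{-1}]$. Let $F^e\cP$ be the span of the $\LL^{-j}[H,\omega,\eta]$ with $\omega$ in the step $F^{e+j}H$ of the Hodge filtration.

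For almost all $p$, the space $H\otimes\Q_p$ carries the crystalline Frobenius $\varphi_p$ (cf. \cite{CLM}). The \emph{Frobenius period} $\per_p(\xi)$ of $\xi\in\cP$ is defined for almost all $p$ by $\per_p[H,\omega,\eta]=\eta(\varphi_p\omega)$ and $\per_p\LL=p$.
\end{definition}

By Nori's theorem, $\cP$ is the coordinate ring of the de Rham Galois group of the category of Nori motives over $\Q$ (see \cite[Chapters 9 and 13]{HM}). In particular, for each basis $(\omega_i)$ of $H$,
\begin{equation}\label{1.4}
\text{the matrix }\big([H,\omega_i,\omega_j^\vee]\big)_{i,j}\text{ is invertible over }\cP.
\end{equation}
Rosen's strong period conjecture \cite[Conjecture 2]{R2} for this category states that, for all $\xi\in\cP$ and $e\in\Z$,
\begin{equation}\label{1.5}
\per_p(\xi)\eq0\pmod{p^e}\ \text{ for almost all }p\iff\xi\in F^e\cP.
\end{equation}

Finally, let $\cB$ be the $\Q$-span of the sequences of Taylor coefficients $n\mapsto[x^{n\mathbf a}]f$, where $\mathbf a\in\N^m$ and $f\in\Q(x_1,\ldots,x_m)$ is regular at the origin. These are multiple binomial sums in the sense of \cite{BLS}.

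\begin{theorem}\label{Th1.1}
Let $e\in\Z^+$, and let $c_p\in\Q_p$ be given for almost all primes $p$. The following are equivalent.

{\rm(a)} For some $S\in\cH$ we have $c_p\eq S(p)\pmod{p^e}$ for almost all $p$.

{\rm(b)} For some $b\in\cB$ and $j\in\N$ we have $c_p\eq p^{-j}b(p)\pmod{p^e}$ for almost all $p$.

{\rm(c)} For some $\xi\in\cP$ we have $c_p\eq\per_p(\xi)\pmod{p^e}$ for almost all $p$.
\end{theorem}

\begin{remark}
The ring $\cH$ contains the sums studied in \cite{Su} at rational values of the parameters, the truncated series ${}_{r+1}F_r$ with rational parameters and argument, and the multiple harmonic sums. Legendre symbols $(\frac Dp)$ and least residues of rational numbers modulo $p$ are also values of elements of $\cH$. By Theorem \ref{Th1.1}, so are traces of Frobenius, modulo $p^e$. Thus \eqref{1.3} too is a congruence between hypergeometric sums. For numbers of points, formulas of type (b) are implicit in Harvey's trace formula \cite{H}.
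\end{remark}

Our main theorem removes the prime from this statement. Put $\hI=\varprojlim\cI/n^e\cI$ and $\hH=\hI[1/n]$. Since $n$ is not a zero divisor, we have $\hH/n^e\hI=\cH/n^e\cI$.

\begin{theorem}\label{Th1.2}
There is a homomorphism of $\Q$-algebras $\Theta:\cP\to\hH$ with $\Theta(\LL)=n$ that has the following properties for every integer $e$.

{\rm(i)} If $\xi\in F^e\cP$, then $\Theta(\xi)\eq0\pmod{n^e}$.

{\rm(ii)} If $S\in\cH$ and $S\eq\Theta(\xi)\pmod{n^e}$, then $S(p)\eq\per_p(\xi)\pmod{p^e}$ for almost all primes $p$.

{\rm(iii)} For every $S\in\cH$ there is a $\xi\in\cP$ with $S\eq\Theta(\xi)\pmod{n^e}$.
\end{theorem}

Thus $\Theta$ is a point of the motivic Galois group whose coordinates are limits of hypergeometric sums. Every congruence between Frobenius periods that follows from motivic relations and the Hodge filtration is the value at $n=p$ of a termwise congruence.

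\begin{corollary}\label{Cor1.1}
Assume Rosen's conjecture \eqref{1.5}.

{\rm(i)} If $S\in\cH$ and $S(p)\eq0\pmod{p^e}$ for almost all primes $p$, then $S$ is termwise divisible by $n^e$.

{\rm(ii)} There is an algorithm which, given an explicit hypergeometric sum $S$ and integers $e$ and $p_0$, decides whether $S(p)\eq0\pmod{p^e}$ for all primes $p\ge p_0$.
\end{corollary}

\begin{remark}
Corollary \ref{Cor1.1} is the only conditional result of this paper. Part (i) uses \eqref{1.5} only for the one element $\xi$ attached to $S$ by Theorem \ref{Th1.2}(iii). We prove neither \eqref{1.5} nor individual conjectures such as \eqref{1.3}.
\end{remark}

Here is a case in which Faltings' isogeny theorem can replace \eqref{1.5}.

\begin{corollary}\label{Cor1.2}
For a separable cubic $f\in\Q[x]$ and odd $n$, put $A_f(n)=[x^{n-1}]f(x)^{(n-1)/2}$. If two such cubics satisfy $A_f(p)\eq A_g(p)\pmod p$ for almost all $p$, then $A_f-A_g$ is termwise divisible by $n$.
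\end{corollary}

Section 2 develops coherent cohomology with hypergeometric coefficients, and Section 3 constructs $\Theta$. In Section 4 we reduce arbitrary sums to elements of $\cB$, and in Section 5 we finish the proofs. Section 6 contains two conjectures.

\section{Some lemmas}

An \emph{integral array} is a $\Q$-linear combination of functions
$a(n,\mathbf m)=\sum_{\mathbf k}t(n,\mathbf m,\mathbf k)$,
where $t$ is a term of order $\ge0$ on a range in the variables $(n,\mathbf m,\mathbf k)$. Integral arrays are stable under products, restriction to a range, linear substitutions on a range, and summation over some of the variables.

On any range, the following are integral arrays:
\begin{equation}\label{2.1}
m,\qquad\frac nm\ \ (m\ne0),\qquad\frac{(m_1+\cdots+m_r)!}{m_1!\cdots m_r!},\qquad\frac1n\binom nm\ \ (0<m<n).
\end{equation}
Indeed, $m=m!/(m-1)!$ for $m>0$, and $m!$ contributes $\lfloor m/n\rfloor$ to the order.

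For a finitely generated $\Q$-algebra $B$, let $\cI(B)$ be the set of all $B$-valued sequences
\begin{equation}\label{2.2}
n\mapsto\sum_{\mathbf m\in\N^d}a(n,\mathbf m)\,b_1^{m_1}\cdots b_d^{m_d},
\end{equation}
where $d\in\N$, $b_i\in B$ and $a$ is an integral array. For a finitely generated projective $B$-module $E$, put $\cI(E)=\cI(B)\otimes_BE$. As $E$ is a summand of a free module, $\cI(E)$ embeds in the $E$-valued sequences.

\begin{lemma}\label{Lem2.1}
{\rm(i)} $\cI(B)$ is an algebra over $\cI\otimes_\Q B$, functorial in $B$, and $d\,\cI(B)\subset\cI(B)\,dB$. In \eqref{2.2} one may take the $b_i$ to be any fixed generators of $B$. If $B$ is a ring of polynomials or Laurent polynomials, then $\cI(B)$ consists of the sequences whose coefficients form an integral array.

{\rm(ii)} The map $b\mapsto b^n$ is a homomorphism of $\Q$-algebras $B\to\cI(B)/n$.

{\rm(iii)} If $B$ is a domain and $0\ne g\in B$, then $\cI(B[1/g])=\cI(B)[1/g^n]$.

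{\rm(iv)} If $B$ is finite and projective over a finitely generated subalgebra $A$, then $\cI(B)=\cI(A)\otimes_AB$.
\end{lemma}

\Proof. (i) To add or multiply two expressions \eqref{2.2}, concatenate their lists of $b_i$. Differentiation multiplies the coefficients by $m_i$. To change generators, write each $b_i$ as a polynomial in the new ones, expand by the multinomial theorem and collect monomials. By \eqref{2.1} all these operations preserve integral arrays.

(ii) The map is multiplicative and unital, and it is additive by the last entry of \eqref{2.1}. A ring homomorphism between $\Q$-algebras is $\Q$-linear.

(iii) Use generators of $B$ together with $1/g$. The exponent $m$ of $1/g$ is at most $Cn$ for some integer $C$, and $g^{-m}=g^{Cn-m}/(g^n)^C$.

(iv) The natural map is injective because $B$ is projective. Let $y\in B$ satisfy $y^r=a_1y^{r-1}+\cdots+a_r$ with $a_i\in A$. Then
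$$\sum_{m\ge0}y^mT^m=\frac{N(T)}{1-a_1T-\cdots-a_rT^r}\qquad\text{with }N\in B[T].$$
Expanding the right-hand side expresses $y^m$ through the coefficients of $N$ and multinomial sums in the $a_i$. Substituting this into \eqref{2.2} gives surjectivity. \qed

\begin{lemma}\label{Lem2.2}
Let $E$ be a vector bundle on a smooth variety $X$ over $\Q$. The rule $U\mapsto\cI(E(U))$ on affine open sets defines a sheaf $\cI(E)$ with no higher cohomology on affine open sets. If $X$ is projective, then for all $q$ the natural map
\begin{equation}\label{2.3}
\cI\otimes_\Q H^q(X,E)\longrightarrow H^q(X,\cI(E))
\end{equation}
is an isomorphism.
\end{lemma}

\Proof. For the first assertion it suffices, by Cartan's criterion, to show that the augmented \v Cech complex of a principal cover $D(g_1),\ldots,D(g_r)$ of a connected affine open set $\Spec B$ is exact. Let $c$ be a cocycle. By Lemma \ref{Lem2.1}(iii), there is an integer $C$ such that each $g_i^{Cn}c_{iI}$ is a section of $\cI(E)$ over the intersection indexed by $I$. Write $1=\sum_ia_ig_i$ and expand the $(rCn)$-th power of this equation. We obtain $1=\sum_ih_ig_i^{Cn}$ with $h_i\in\cI(B)$. Then $c$ is the coboundary of $I\mapsto\sum_ih_ig_i^{Cn}c_{iI}$.

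For \eqref{2.3} we follow the pattern of Serre's proof of GAGA. First let $X=\mathbb P^d$ and $E=\cO(k)$, with the standard cover. \v Cech cochains are made of Laurent polynomials of degree $k$ whose coefficients form integral arrays. Sort the monomials $x^{\mathbf m}$ by the set $J=\{i:m_i<0\}$. This preserves integral arrays. It splits the complex into finitely many pieces, each the tensor product of a space of arrays with the complex spanned by the nonempty sets $I$ with $J\subset I\subset\{0,\ldots,d\}$. The latter complex is acyclic unless $J=\emptyset$ or $J=\{0,\ldots,d\}$. In these two cases only finitely many $\mathbf m$ occur, and the space of arrays is the free $\cI$-module on them. So \eqref{2.3} holds for $\cO(k)$.

Every vector bundle on $\mathbb P^d$ has a finite resolution by sums of line bundles. The resolution splits on affine open sets, so it remains exact under $\cI(-)$. The five lemma now gives \eqref{2.3} on $\mathbb P^d$. Finally, a connected smooth projective $X$ of dimension $d$ has a finite flat morphism $f:X\to\mathbb P^d$, and $f_*\cI(E)=\cI(f_*E)$ by Lemma \ref{Lem2.1}(iv). Computing with the inverse image of the standard cover proves the general case. \qed

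\section{Proofs of parts (i) and (ii) of Theorem \ref{Th1.2}}

We imitate the usual description of the crystalline Frobenius by local embeddings \cite{BO,K}, using polynomial presentations as in \cite{BD}. The divisibility in part (i) has the same origin as in Mazur's theorem \cite{M}.

A \emph{log pair} $(X,Z)$ is a smooth variety over $\Q$ with a simple normal crossing divisor, possibly empty. A morphism $(X,Z)\to(X',Z')$ is a morphism $f:X\to X'$ with $f^{-1}(Z')\subset Z$. Write $\Omega=\Omega^\bullet_X(\log Z)$.

For an affine open set $\Spec B\subset X$, let $M\subset B$ be the monoid of functions that are invertible outside $Z$. Put
$$P=\Q[M][X_b:b\in B].$$
Let $\iota:P\to B$ send $[m]$ to $m$ and $X_b$ to $b$, and let $J$ be its kernel. Let $K$ be the exterior algebra over $P$ of the module $\bigoplus_bP\,dX_b\oplus(P\otimes_\Z M^{\rm gp})$. We write $d\log m$ for $1\otimes m$, and make $K$ a differential graded algebra by $d[m]=[m]\,d\log m$ and $d(d\log m)=0$. For $e\ge1$ put
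$$K_e=K\Big/\bigoplus_jJ^{\max(e-j,0)}K^j.$$
We use the same letter for the associated sheaf on $X$.

\begin{lemma}\label{Lem3.1}
The map $\iota:K_e\to\Omega/\Omega^{\ge e}$ is a quasi-isomorphism.
\end{lemma}

\Proof. This is the filtered Poincar\'e lemma. We may assume that $\Spec B$ is connected and has \'etale coordinates $t_1,\ldots,t_d$ such that the components of $Z$ are $t_1=0,\ldots,t_r=0$. Then $M=B^\times\times t_1^\N\cdots t_r^\N$. Thus $P$ is the filtered union of smooth algebras $P'$ mapping onto $B$, each generated by $[t_1],\ldots,[t_r]$, a finitely generated subgroup of $B^\times$, and finitely many $X_b$. It suffices to treat one $P'$. Put $J'=J\cap P'$.

By \'etaleness there is a section $B\to P'/J'^e$ with $t_j\mapsto[t_j]$ for $j\le r$. It allows us to identify $P'/J'^e$ with the symmetric algebra of the projective $B$-module $J'/J'^2$, truncated in degrees $\ge e$. Our complex becomes the logarithmic de Rham complex of a vector bundle over $B$, modulo the elements whose polynomial degree and form degree add up to at least $e$. Give weight one to the fibre coordinates and their differentials. Contraction with the Euler vector field passes to the quotient, and it is a homotopy from multiplication by the weight to zero. So only weight zero contributes, and that part is $\Omega/\Omega^{\ge e}$. \qed

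\medskip
Define a homomorphism of differential graded $\Q$-algebras $\sigma:K\to\cI(\Omega)$ by
$$\sigma(X_b)=b^n,\qquad\sigma([m])=m^n,\qquad\sigma(d\log m)=n\,d\log m.$$
By Lemma \ref{Lem2.1}(ii), both $\sigma$ and $u\mapsto\iota(u)^n$ are homomorphisms $P\to\cI(B)/n$, and they agree on generators. Hence $\sigma(J)\subset n\cI(B)$. Also $\sigma(K^j)\subset n^j\cI(\Omega^j)$, because $d(b^n)=nb^{n-1}db$. We therefore have homomorphisms of sheaves of differential graded algebras
\begin{equation}\label{3.1}
\Omega\longrightarrow\Omega/\Omega^{\ge e}\overset{\iota}{\longleftarrow}K_e\overset{\sigma}{\longrightarrow}\cI(\Omega)/n^e.
\end{equation}
They are functorial in $(X,Z)$ and compatible as $e$ varies.

\medskip\noindent
{\it Proof of Theorem \ref{Th1.2}}(i) {\it and} (ii). We use the following standard facts (see \cite[\S\S6, 8]{D} and \cite[Chapter 3]{HM}). Each $H=H^i_{\rm dR}(X,Y)$ is a hypercohomology group of $\Omega$ on a diagram of projective log pairs, and $F^eH$ is the image of the hypercohomology of $\Omega^{\ge e}$. One may use the cone of a morphism of simplicial log pairs. If $X$ is smooth and $Y$ has simple normal crossings, one may also use the strata of $(X,Y)$ in a good compactification. Morphisms of such diagrams induce the identifications between different choices and the pull-backs. Their long exact sequences give the connecting maps, and exterior products of forms give the K\"unneth maps.

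By Lemma \ref{Lem2.2} and the hypercohomology spectral sequences, the cohomology of $\cI(\Omega)$ on such a diagram is $\cI\otimes H$, in every degree. As $n$ is not a zero divisor, that of $\cI(\Omega)/n^e$ is $(\cI/n^e)\otimes H$. So \eqref{3.1} and Lemma \ref{Lem3.1} give compatible maps $H\to(\cI/n^e)\otimes H$, and in the limit a map
$$\Theta_H:H\longrightarrow\hI\otimes H.$$
Since \eqref{3.1} is functorial and multiplicative, the $\Theta_H$ are independent of the diagram and commute with pull-backs, connecting maps and K\"unneth maps. Hence
$$\Theta[H,\omega,\eta]=\eta(\Theta_H\omega)$$
defines a ring homomorphism $\cP^+\to\hI$. On $(\mathbb P^1,\{0,\infty\})$ the form $dx/x$ lifts to the closed section $d\log x$ of $K_e$, so $\Theta(\LL)=n$. Thus $\Theta$ extends to $\cP$.

A class in $F^eH$ is killed by the first arrow of \eqref{3.1}. So $\Theta_H(F^eH)\subset n^e\hI\otimes H$, which proves (i).

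For (ii), take a basis $(\omega_j)$ of $H$, a class $\omega$, and $S_j\in\cI$ with $\Theta_H\omega\eq\sum_jS_j\omega_j\pmod{n^e}$. It suffices to show that
\begin{equation}\label{3.2}
\varphi_p\omega\eq\sum_jS_j(p)\omega_j\pmod{p^e}\quad\text{for almost all }p.
\end{equation}
Represent the classes by cocycles on a finite truncated affine hypercover of the diagram, with total differential $D$. There are a cocycle $\tilde\omega$ of $K_e$ with $\iota\tilde\omega$ cohomologous to $\omega$ modulo $\Omega^{\ge e}$, and cochains $\gamma,\gamma'$ of $\cI(\Omega)$, such that
\begin{equation}\label{3.3}
\sigma\tilde\omega=\sum_jS_j\omega_j+D\gamma+n^e\gamma'.
\end{equation}
These data involve only finitely many generators of the rings $P$. So we may replace those rings by a compatible system of smooth subalgebras $P'$ as in Lemma \ref{Lem3.1}, and spread everything out over some $\Z[1/N]$. For large $p$, the cohomology of the model over $\Z_p$ is torsion-free in the degrees concerned, the $\omega_j$ form a basis, and \eqref{3.3} at $n=p$ is an equation between $p$-integral cochains.

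Over $\Z_p$, the substitution $X_b\mapsto X_b^p$, $[m]\mapsto[m]^p$ is a lift of Frobenius to $P'$, compatible with all transition maps. Log crystalline cohomology is computed by the logarithmic de Rham complexes of the divided power envelopes of the ideals $J'$. Frobenius is induced there by our lift, and the comparison with de Rham cohomology is induced by $\iota$ (\cite[\S7]{BO}, \cite[\S6]{K}). The composite of the lift with $\iota$ is $\sigma$ at $n=p$. For $p>e$, this composite maps the $e$-th step of the divided power filtration into $p^e\Omega$, and the quotient by that step is the model of $K_e$. Hence $\varphi_p$ modulo $p^e$ is computed by \eqref{3.1} at $n=p$, and \eqref{3.3} gives \eqref{3.2}. \qed

\medskip
We shall need to compute $\Theta_H$ in one case. Let $\Spec B$ be a principal open subset of a split torus. Raising the coordinates to the $n$-th power defines a homomorphism
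$$\tau:B\to\cI(B)/n^e.$$
Indeed, for a Laurent polynomial $Q$ we have $\tau Q\eq Q^n\pmod n$, so $\tau Q$ is a unit if $Q$ is.

\begin{lemma}\label{Lem3.2}
Let $X$ be a principal open subset of $\Gm^N$, and let $Y\subset X$ be a simple normal crossing divisor. Suppose that each nonempty intersection of components of $Y$ is the intersection of $X$ with a subtorus. Let $C$ be the total complex of regular forms on $X$ and on these intersections. If $\omega$ is a cocycle of $C$ with class in $H=H^i_{\rm dR}(X,Y)$, then $\tau\omega$ and $\Theta_H\omega$ have the same class in $H^i(\cI(C)/n^e)$.
\end{lemma}

\Proof. Restrict \eqref{3.1} from the compactified strata to the affine strata, taken with empty divisor. On each of these, the rule $\chi\mapsto[\chi]$ on the characters of the torus defines a section $B\to P/J^e$ of $\iota$. It extends to a map $\Omega\to K_e$ lifting the first arrow of \eqref{3.1}. These maps commute with restriction between strata, and their composite with $\sigma$ is $\tau$. By Lemma \ref{Lem2.2}, global sections compute the cohomology of $\cI(\Omega)/n^e$ on the affine strata. \qed

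\section{Reduction to binomial sums}

If $Q(0)\ne0$, the multinomial theorem shows that the Taylor coefficients of $1/Q$ form an integral array on any range. Hence $\cB\subset\cI$. Also $n\cB\subset\cB$, as one sees on multiplying by $y/(1-y)^2$ for a new variable $y$.

\begin{lemma}\label{Lem4.1}
For all $S\in\cH$ and $e\in\Z^+$ there are $b\in\cB$ and $j\in\N$ with $S\eq n^{-j}b\pmod{n^e}$.
\end{lemma}

\Proof. We may assume that $S$ is the sum of one term $t$, and we may cut the range into finitely many smaller ranges whenever convenient. In particular, we fix $n$ modulo all denominators that occur. Congruences between arrays will be taken modulo $n^e$ times integral arrays.

\smallskip
{\it Step} 1. For $\lambda\in\Q$ and a linear function $r$ with $0\le r<n$, put
$$E_\lambda(r)=\prod_{i=1}^r\Big(1+\frac{\lambda n}i\Big).$$
The numbers $i+\lambda n$ have a fixed fractional part, and $n$ divides none of their numerators. Separating the positive ones from the negative ones, we see that $E_\lambda(r)$ is a term of order zero. Iterating the identity
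$$E_\lambda(r)=1+\lambda n\sum_{i=1}^r\frac{E_\lambda(i-1)}i$$
shows that, modulo $n^e$, $E_\lambda(r)$ is a polynomial in $\lambda$ of degree less than $e$. By Lagrange interpolation at $\lambda=0,\ldots,e-1$, there are rational constants $c_l$, depending on $\lambda$, with
\begin{equation}\label{4.1}
E_\lambda(r)\eq\sum_{l<e}c_l\binom{ln+r}r,\qquad
E_\lambda(r)^{-1}\eq\sum_{l<e}\big(1-E_\lambda(r)\big)^l.
\end{equation}

\smallskip
{\it Step} 2. Write each parameter of $t$ as $\alpha=a+\lambda n$, where $a$ is a linear function of $n$ with $1\le a\le n$, and $\lambda\in(-1,0]$ is a rational constant. Then $(\alpha)_L=\Pi(a+L-1)/\Pi(a-1)$, where $\Pi(m)=\prod_{i=1}^m(i+\lambda n)$. For $0\le r<n$ we have
\begin{equation}\label{4.2}
\Pi(qn+r)=n^q\,(n-1)!^q\,r!\,E_{q+\lambda}(r)\prod_{l=1}^q(l+\lambda)E_{l-1+\lambda}(n-1).
\end{equation}
After cutting the range, all the quotients $q$ are constant. Call a function \emph{simple} if it is a product of a rational constant, powers $z^M$, and finitely many factors $E_\lambda(r)^{\pm1}$. By \eqref{4.2}, $t$ is a simple function times $n^v\prod_jr_j!^{\pm1}$. Here $v$ is constant and $0\le r_j<n$. The signed sum of the $r_j$ is constant because $t$ is balanced.

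\smallskip
{\it Step} 3. Since $\binom{n-1}r=(-1)^rE_{-1}(r)$, each $r_j!$ in the numerator is a simple function times $(n-1)!/(n-1-r_j)!$. After this replacement the quotient of factorials has the form $(n-1)!^h/\prod_j\tilde r_j!$, where $\sum_j\tilde r_j=hn+c$ for a constant $c$. Inserting factors $1!$, we may assume $c\ge0$. By \eqref{4.2} with $\lambda=0$, $(n-1)!^h$ is a simple function times $n^{-h}(hn+c)!$. Thus $t$ is the product of $n^{v-h}$, a simple function and a multinomial coefficient.

Now apply \eqref{4.1}, with $e$ increased to allow for the factor $n^{v-h}$. It remains to show that the sum over a range of a product $\prod z^M\prod_l\binom{L_l}{L_l'}$, with $0\le L_l'\le L_l$, lies in $\cB$.

\smallskip
{\it Step} 4. By \cite{ES}, a range is a finite disjoint union of sets $\mathbf d_0+\N\mathbf d_1+\cdots+\N\mathbf d_q$ with linearly independent $\mathbf d_1,\ldots,\mathbf d_q$. Consider one such set, and let $\nu_i$ be the $n$-coordinate of $\mathbf d_i$. Then $\nu_i>0$ because $\mathbf k/n$ is bounded. In the parameters from $\N^q$ all our linear functions have integer coefficients, and those of $L_l$ are nonnegative. Since $\binom L{L'}$ is the constant term of $(1+x)^Lx^{-L'}$, our sum is the coefficient of $y^nx_1^0\cdots x_m^0$ in
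$$\frac{F_0\,y^{\nu_0}}{(1-F_1y^{\nu_1})\cdots(1-F_qy^{\nu_q})}$$
for certain Laurent polynomials $F_i(x_1,\ldots,x_m)$. Replace $y$ by $y(x_1\cdots x_m)^C$ with $C$ large. The function becomes regular at the origin, and the sum becomes its coefficient of $y^n(x_1\cdots x_m)^{Cn}$. \qed

\section{Proofs of Theorem \ref{Th1.2}(iii), Theorem \ref{Th1.1} and the corollaries}

We must recognize Taylor coefficients as periods. The first tool is the Cartier operator of Dwork's theory, in the form used by Beukers and Vlasenko \cite{BV}, with $n$ in place of $p$. Put $\theta_i=x_i\,\partial/\partial x_i$.

\begin{lemma}\label{Lem5.1}
Let $A=\Q[x_1^{\pm1},\ldots,x_m^{\pm1}]$ and $B=A[1/Q]$, where $Q$ is a nonzero polynomial. There is a unique $\cI$-linear map $\psi:\cI(B)/n^e\to(\cI/n^e)\otimes B$ such that
$$\psi\Big(\sum_{\mathbf m}a(n,\mathbf m)x^{\mathbf m}\Big)=\sum_{\mathbf m}a(n,n\mathbf m)x^{\mathbf m}\ \text{ on }\cI(A),\qquad\psi(\tau(b)\beta)=b\,\psi(\beta)\ \ (b\in B).$$
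It satisfies $\psi\theta_i=n\theta_i\psi$. If $Q(0)\ne0$ and $Qf$ is a polynomial, then
\begin{equation}\label{5.1}
[x^{n\mathbf a}]f\eq[x^{\mathbf a}]\psi f\pmod{n^e}.
\end{equation}
\end{lemma}

\Proof. On a range, $n\mathbf m$ is $O(n)$ for only finitely many $\mathbf m$. So the first formula defines a map $\cI(A)\to\cI\otimes A$, and it has both stated properties on $\cI(A)$. Write $Q^n=\tau Q-nG$ with $G\in\cI(A)$. By Lemma \ref{Lem2.1}(iii), $\cI(B)/n^e$ is the localization of $\cI(A)/n^e$ at $Q^n$, or equivalently at $\tau Q$. Hence $\psi$ extends uniquely. The relation with $\theta_i$ persists because $\theta_i\tau=n\tau\theta_i$. Finally,
$$f=\sum_{j<e}\frac{fQ^n(nG)^j}{(\tau Q)^{j+1}}+\frac{f\,(nG)^e}{(\tau Q)^e}.$$
The coefficient of $x^{n\mathbf a}$ in the sum represents $[x^{\mathbf a}]\psi f$, and that in the last summand lies in $n^e\cI$. \qed

\medskip
Cohomology sees $\psi f$ only modulo exact forms, which is not enough for \eqref{5.1}. To recover the function itself, we twist by $x^{\mathbf s}$ with infinitesimal exponents. This is related to Dwork's Boyarsky principle \cite{Dw}.

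Fix $Q$ with $Q(0)\ne0$, and let $B$ be as above. Choose a closed ball $\Delta\subset\mathbb R_{>0}^m$, with rational centre $\mathbf c$ and rational radius $\rho<1$, on which $Q\prod_i(x_i-1)$ does not vanish. Put $w=\rho^2-\sum_i(x_i-c_i)^2$. With a new variable $z=x_{m+1}$, let
$$B'=B\Big[z^{\pm1},\frac1{z-w},\frac1{x_1-1},\ldots,\frac1{x_{m+1}-1}\Big],\qquad
V=\bigoplus_{j\ge0}B\cdot\frac z{(z-w)^{j+1}}\subset B'.$$
For $k\ge1$, let $E$ be the commutative $\Q$-algebra generated by elements $\ve_{il}$ ($1\le i\le m+1$, $1\le l\le k$) with the relations $\ve_{il}^2=0$. Put $s_i=\sum_l\ve_{il}$ and
$$W_k=(B'\otimes E)\Big/\sum_{i=1}^{m+1}(\theta_i+s_i)(B'\otimes E).$$

\begin{lemma}\label{Lem5.2}
Every finite-dimensional subspace $V_0\subset V$ injects into $W_k$ for large $k$.
\end{lemma}

\Proof. For $v\in B'$ and complex variables $u_1,\ldots,u_m$ and $u=u_{m+1}$, with $\operatorname{Re}u$ large, define
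$$\Lambda(v)=u\int_\Delta x_1^{u_1}\cdots x_m^{u_m}\Res_{z=w}\Big(vz^u\frac{dz}z\Big)\frac{dx_1\cdots dx_m}{x_1\cdots x_m}.$$
In the interior of $\Delta$ we have $0<w<1$. The residue is a finite sum of expressions $q(u)g(x)w^{u-j}$, with $q$ a polynomial, $j\in\Z$, and $g$ smooth on $\Delta$. Integration by parts in the radial direction continues the integral meromorphically, with at most simple poles at integer values of $u$. Thus $\Lambda(v)$ is holomorphic at the origin. Integration by parts for large $\operatorname{Re}u$ also gives
\begin{equation}\label{5.2}
\Lambda(\theta_iv)=-u_i\Lambda(v)\qquad(1\le i\le m+1).
\end{equation}

The map $\Lambda$ is injective on $V$. Indeed, for $v=\sum_jh_jz/(z-w)^{j+1}$ the residue is $\sum_j\binom ujh_jw^{u-j}$. If $\Lambda(v)=0$, then for every large real $u$ all moments of this continuous function on $\Delta$ vanish. So the function is zero for all such $u$, and every $h_j$ is zero.

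Since $V_0$ has finite dimension, $\Lambda$ remains injective on $V_0$ modulo the ideal $(u_1^{k+1},\ldots,u_{m+1}^{k+1})$ for large $k$. This ideal is the kernel of the substitution $u_i\mapsto s_i$. By \eqref{5.2}, after this substitution $\Lambda$ factors through an $E$-linear map $W_k\to\C\otimes E$. \qed

\begin{lemma}\label{Lem5.3}
Let $v\in B'$, and let $\ell:W_k\to\Q$ be linear. Then there is a $\xi\in\cP$ with $\ell(\psi v)\eq\Theta(\xi)\pmod{n^e}$ for all $e$.
\end{lemma}

\Proof. We realize the twist by relative cohomology, as is usual for the logarithm sheaf (cf. \cite{BL}). Put $U=\Spec B'$ and $X=U\times\Gm^{k(m+1)}$, with coordinates $y_{il}$ on the second factor, and let $N=\dim X$. Let $Y$ be the union of the divisors $y_{il}=1$ and $y_{il}=x_i$. For each $(i,l)$ these two divisors are disjoint, as $x_i\ne1$ on $U$. So Lemma \ref{Lem3.2} applies. Let $C$ be the complex defined there, and let $H=H^N_{\rm dR}(X,Y)$. Note that $C^{N+1}=0$.

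Locally on $U(\C)$, consider in the variable $y_{il}$ the relative cycle
$$\frac1{2\pi\sqrt{-1}}(\text{circle around }0)+\ve_{il}\,(\text{path from $1$ to $x_i$}).$$
Integrate a relative cochain over the product of these cycles, and multiply the result by $\prod_ix_i^{-s_i}$. By Stokes' theorem this gives, with the usual signs and shift of degree, a chain map
$$\pi:C\longrightarrow\Big(\Omega^\bullet(U)\otimes E,\ d+\sum_is_i\,d\log x_i\Big).$$
The logarithms cancel, so $\pi$ is algebraic. Explicitly, it acts on each variable $y=y_{il}$ by
$$\frac{dy}y\mapsto1,\qquad y^r\frac{dy}y\mapsto\ve_{il}\frac{x_i^r-1}r\quad(r\ne0).$$
On a stratum where $y$ is free it kills the forms without $dy$. On a stratum where $y=1$ or $y=x_i$ it multiplies by $\pm\ve_{il}$.

Let $\pi_n$ be obtained from $\pi$ by replacing each $\ve_{il}$ by $n\ve_{il}$. Since $n/r$ is an integral array, $\pi_n$ is a chain map from $\cI(C)$ to $\cI(\Omega^\bullet(U))\otimes E$ with differential $d+n\sum_is_i\,d\log x_i$. Identify forms of top degree on $U$ with functions by means of $\bigwedge_id\log x_i$. We have $\psi(\theta_i+ns_i)=n(\theta_i+s_i)\psi$. Therefore
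$$\Xi=\ell\circ\psi\circ\pi_n:\ \cI(C^N)/n^e\longrightarrow\cI/n^e$$
kills coboundaries. These maps are compatible in $e$, so $\Xi(\omega)\in\hI$ for $\omega\in C^N$.

Let $\omega$ be a form of top degree on a stratum of codimension $c$. Then $\tau$ contributes a factor $n^{N-c}$ through the logarithmic differentials, and $\pi_n$ contributes a factor $n^c$ through the fixed variables. For a free variable we have $n(x_i^{nr}-1)/(nr)=\tau((x_i^r-1)/r)$. Hence $\pi_n\tau\omega=n^N\tau(\pi\omega)$, and so
$$\Xi(\tau\omega)=n^N\ell(\pi\omega)\qquad(\omega\in C^N).$$
Choose $\omega_i\in C^N$ representing a basis of $H$. By Lemma \ref{Lem3.2}, the last formula becomes
$$\sum_j\Theta[H,\omega_i,\omega_j^\vee]\;\Xi(\omega_j)=n^N\ell(\pi\omega_i)\qquad\text{in }\hI.$$
The right-hand side is a rational multiple of $\Theta(\LL^N)$. By \eqref{1.4}, all $\Xi(\omega_j)$ lie in $\Theta(\cP)$, and hence $\Xi(C^N)\subset\Theta(\cP)$. Finally, take $\omega=v\bigwedge d\log x_i\wedge\bigwedge d\log y_{il}$ on $X$, and zero on the other strata. Then $\Xi(\omega)=\pm\ell(\psi v)$. \qed

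\medskip\noindent
{\it Proof of Theorem \ref{Th1.2}}(iii). By Lemma \ref{Lem4.1} and $\Theta(\LL)=n$, it suffices to treat $S=[x^{n\mathbf a}]f$ for all $e\ge1$, where $Qf$ is a polynomial and $Q(0)\ne0$. Put $v=fz/(z-w)$, and write $w^n=\tau w+nG$ with $G\in\cI(\Q[x_1,\ldots,x_m])$. In $\cI(B')/n^e$ we have
$$\frac z{z-w}=\frac{z^n+z^{n-1}w+\cdots+zw^{n-1}}{z^n-w^n}
=\sum_{j<e}\frac{(nG)^j(z^n+\cdots+zw^{n-1})}{(\tau(z-w))^{j+1}}.$$
Only $z^n$ survives in the numerators under $\psi$. Thus
$$\psi v=\sum_{j<e}\psi\big(f\,(nG)^j\big)\frac z{(z-w)^{j+1}}\in(\cI/n^e)\otimes V_0$$
for some finite-dimensional $V_0\subset V$. By Lemma \ref{Lem5.2}, for large $k$ the linear form $\sum_jh_jz/(z-w)^{j+1}\mapsto[x^{\mathbf a}]h_0$ on $V_0$ extends to a linear form $\ell$ on $W_k$. Now \eqref{5.1} and Lemma \ref{Lem5.3} give
$$S\eq[x^{\mathbf a}]\psi f=\ell(\psi v)\eq\Theta(\xi)\pmod{n^e}.\qed$$

\medskip\noindent
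{\it Proof of Theorem \ref{Th1.1}}. Statements (a) and (b) are equivalent by Lemma \ref{Lem4.1} and the inclusion $\cB\subset\cI$. Parts (iii) and (ii) of Theorem \ref{Th1.2} show that (a) implies (c). Conversely, $\Theta(\xi)$ is congruent modulo $n^e$ to an element of $\cH$, so (c) implies (a) by part (ii). \qed

\medskip\noindent
{\it Proof of Corollary \ref{Cor1.1}}. (i) Choose $\xi$ with $S\eq\Theta(\xi)\pmod{n^e}$. Then $\per_p(\xi)\eq0\pmod{p^e}$ for almost all $p$, so $\xi\in F^e\cP$ by \eqref{1.5}. Theorem \ref{Th1.2}(i) gives $S\in n^e\cI$.

(ii) Run two searches in parallel. The first tests the primes $p\ge p_0$ one by one. The second enumerates pairs $(T,N)$, where $T$ is an explicit hypergeometric sum and $N$ is a positive multiple of the denominators of its parameters. It tests whether, for all $n>1$ coprime to $N$, the terms of $T$ have order at least $e$ and $S(n)=T(n)$. The first condition is a statement of Presburger arithmetic. The second is decidable because sums of hypergeometric terms over ranges are holonomic, with a computable recurrence (\cite{L,WZ,Z}; decompose the ranges as in Step 4 above).

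If the congruence fails for some $p\ge p_0$, the first search stops. If it never fails, the second stops by (i). Whenever the second search stops, $T$ proves the congruence for all primes beyond an explicit bound, and we test the remaining primes directly. \qed

\medskip\noindent
{\it Proof of Corollary \ref{Cor1.2}}. Let $X_f$ be the elliptic curve $y^2=f(x)$. Its trace of Frobenius is congruent to $A_f(p)$ modulo $p$. By the hypothesis and Hasse's bound, $X_f$ and $X_g$ have equal traces for almost all $p$. So they are isogenous over $\Q$ by \cite{F}.

Choose a linear form $\eta$ on $H=H^1_{\rm dR}(X_f)$ with kernel $F^1H$, and choose $\omega$ with $\eta(\omega)=1$. For $e=1$, the diagram \eqref{3.1} induces the $n$-th power map on $\cO$. For the cover $\{x\ne\infty\}$, $\{x\ne0\}$, the coefficient of $y/x$ identifies $H^1(X_f,\cO)$ with $\Q$. The coefficient of $y/x$ in $(y/x)^n=yf^{(n-1)/2}/x^n$ is $A_f(n)$. Therefore $\Theta[H,\omega,\eta]\eq A_f\pmod n$. The isogeny preserves $F^1$, so it identifies $[H,\omega,\eta]$ with a symbol of the same kind for $X_g$. Hence $A_f\eq A_g\pmod n$. \qed

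\section{Some further conjectures}

Theorem \ref{Th1.2} divides Rosen's conjecture into two problems. The first involves no geometry, and the second involves no primes.

\begin{conjecture}\label{Conj6.1}
If $S\in\cH$ and $S(p)\eq0\pmod{p^e}$ for almost all primes $p$, then $S$ is termwise divisible by $n^e$.
\end{conjecture}

\begin{conjecture}\label{Conj6.2}
For every $e$, the surjection $\cP/F^e\cP\to\cH/n^e\cI$ induced by $\Theta$ is injective.
\end{conjecture}

\begin{remark}
The conjecture \eqref{1.5} is equivalent to Conjectures \ref{Conj6.1} and \ref{Conj6.2} together. Indeed, by Theorem \ref{Th1.2} the period map factors as
$$\cP/F^e\cP\longrightarrow\cH/n^e\cI\longrightarrow\prod_p\Q_p/p^e\Z_p\Big/\bigoplus_p\Q_p/p^e\Z_p,$$
and the first arrow is surjective. So the composite is injective exactly when both arrows are. Conjecture \ref{Conj6.2} alone would describe the completed coordinate ring of the motivic Galois group in terms of finite hypergeometric sums.
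\end{remark}

\end{document}
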